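\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Weil-\'etale anima of arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

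\section{Introduction}

Let $X$ be a regular connected scheme, proper and flat over $\Z$, of Krull dimension $d$. Lichtenbaum conjectured in \cite{lichtenbaum} that the behavior of the zeta function $\zeta(X,s)$ at $s=0$ is governed by a \emph{Weil-\'etale topology} on $X$, which should stand to the \'etale topology as a Weil group stands to a Galois group. Its compactly supported cohomology with $\Z$-coefficients should be finitely generated, and should give a lattice in the compactly supported cohomology with coefficients in the topological group $\R$. There should be a class $\theta$ of degree one such that cup product with $\theta$ makes the latter groups into an acyclic complex. Acyclicity gives an isomorphism $\lambda:\R\simeq \det R\Gamma_c(\Z)\otimes\R$, and the order and leading coefficient of the zeta function should satisfy
\begin{equation}\label{zeta}
\on{ord}_{s=0}\zeta(X,s)=\sum_i(-1)^i\, i\, \on{rank}H^i_c(\Z),\qquad \Z\cdot\lambda(\zeta^*(X,0)^{-1})=\det R\Gamma_c(\Z).
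\end{equation}
See \cite{morin}, Conjecture 1.1 for this formulation.

For varieties over finite fields such a topology is available (\cite{lichtenbaumff}, \cite{geisser}). In characteristic zero the $\Z$-coefficients have been the obstacle. Lichtenbaum's candidate for rings of integers is correct in degrees $\leq 3$, but Flach \cite{flach} showed that it has enormous cohomology above that range. Flach and Morin \cite{fm} defined a topos for every $X$ which has the expected $\R$-cohomology, but not the expected $\Z$-cohomology. Morin \cite{morin} then found out what the $\Z$-cohomology has to be. Assuming finite generation of \'etale motivic cohomology in weight $d$, he constructed perfect complexes $R\Gamma_W(\ol{X};\Z)$ and $R\Gamma_{W,c}(X;\Z)$. However, these are defined as cones, and no space was known of which they are the cohomology. In dimension one, Clausen \cite{clausen} has recently removed the unwanted cohomology of the Weil group by passing to a condensed anima with compact higher homotopy groups.

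In this article we treat the existence problem in every dimension, in the setting of condensed anima. We find a necessary and sufficient condition for the space to exist, and it is a condition on \'etale cohomology groups alone.

To state it, let $X_\infty=X(\C)/\on{Gal}(\C/\R)$, and let $\ol{X}=(X,X_\infty)$ be the Artin-Verdier compactification (\cite{fm}, Section 4). Let $\Pi$ be the profinite \'etale homotopy type of $\ol{X}$, viewed as a condensed anima. The fibers of $\ol X$ already have Weil-\'etale homotopy types. For a prime number $v$, with $X_v=X\otimes\F_v$, and for $v=\infty$, these are
$$Y_v=\Pi(X_v)\times_{B\Zh}B\Z,\qquad Y_\infty=|X_\infty|\times B\R.$$
Here $|X_\infty|$ is the homotopy type of $X_\infty$, and $\R$ always carries its usual topology. Each $Y_v$ maps to $\Pi\times B\R$, where for finite $v$ the Frobenius is sent to $\log v$.

\begin{definition}\label{wedef}
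A \emph{Weil-\'etale anima} for $X$ is a condensed anima $Y$ over $\Pi\times B\R$, equipped with a lift $Y_v\to Y$ for every place $v$ of $\Q$, such that:
\begin{enumerate}
\item $H^*(\Pi;\Z/n)\to H^*(Y;\Z/n)$ is an isomorphism for all $n\geq 1$.
\item $H^*(B\R;\R)\to H^*(Y;\R)$ is an isomorphism.
\item If we set $R\Gamma_c(Y;-)=\on{Fib}(R\Gamma(Y;-)\to R\Gamma(Y_\infty;-))$, then $\bigoplus_i H^i_c(Y;\Z)$ is finitely generated, and $H^*_c(Y;\Z)\otimes\R\to H^*_c(Y;\R)$ is an isomorphism.
\end{enumerate}
\end{definition}

The class $\theta$ is the tautological generator of $H^1(B\R;\R)$, and its acyclicity follows from 2. Write $\wt{b}_j$ for the $j$-th reduced Betti number of $X_\infty$, which is zero for $j<0$. Let $\A_f$ and $\A$ be the rings of finite adeles and adeles of $\Q$. A Weil-\'etale anima has two linear invariants (Lemma \ref{regulator}): for each $i>0$ there is a $\Q$-structure
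$$V^i=H^i(Y;\Z)\otimes\Q\subset H^i(\ol X;\A_f),$$
and there is a \emph{regulator} isomorphism $r^i:V^i\otimes\R\simeq \wt{H}^{i-2}(X_\infty;\R)$. Our main result is the following.

\begin{theorem}\label{main}
The scheme $X$ admits a Weil-\'etale anima if and only if the following holds.
\begin{enumerate}
\item[\rm(F)] There is a finitely generated graded abelian group $\Lambda$ such that $H^i(\ol X;\Z_\ell)\simeq\Lambda^i\otimes\Z_\ell$ for all $i$ and all primes $\ell$, and $\on{rank}\Lambda^i=\wt{b}_{i-2}$ for all $i>0$.
\end{enumerate}
If {\rm(F)} holds, then every choice of $\Q$-structures $V^i$ and isomorphisms $r^i$ is realized by a Weil-\'etale anima of the form $Y=Y_0\times B\R$, where $Y_0$ is connected and has compact Hausdorff homotopy groups.
\end{theorem}

Taking $V$ and $r$ from motivic cohomology, we obtain the space underlying Morin's complexes. The hypotheses are those he uses in order to formulate \eqref{zeta}; we recall them in Section \ref{morinsection}.

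\begin{corollary}\label{maincor}
Suppose $X$ satisfies the finite generation conjecture and Beilinson's regulator conjecture in weight $d$. Then there is a Weil-\'etale anima $Y$ with
$$R\Gamma(Y;\Z)\simeq R\Gamma_W(\ol X;\Z),\qquad R\Gamma_c(Y;\Z)\simeq R\Gamma_{W,c}(X;\Z),$$
whose regulator is the inverse transpose of Beilinson's. In particular $R\Gamma_W(\ol X;\Z)$ admits the structure of an $E_\infty$-ring.
\end{corollary}

This applies unconditionally in every dimension, for example to projective spaces and Grassmannians over rings of integers.

Theorem \ref{main} cannot be a purely formal statement. The cohomology of a space is a ring, so $\Q\oplus V$ has to be closed under the cup product of $H^*(\ol X;\A_f)$, and there are further constraints from Massey products. Condition (F) says nothing about products, and neither does the definition of the motivic $V$. What we prove is that the ranks in (F) are the smallest possible, and that this minimality forces all the constraints to be satisfied. The first layer of this statement reads as follows.

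\begin{theorem}\label{betti}
For every prime $\ell$ and every $i>0$ we have $\dim H^i(X;\Q_\ell)\geq\wt{b}_{i-2}$. If equality holds for all $i>0$, then the product of any two classes of positive degree in $H^*(X;\Q_\ell)$ is zero.
\end{theorem}

The reason is geometric. For the coefficients at hand, $\on{Spec}\Z$ behaves like a two-dimensional cell complex relative to finitely many primes. In the case of equality all the cohomology of $X$ lives over the $2$-cells, and the part of $X$ over the $2$-cells is a suspension. See Proposition \ref{skeleta}.

\begin{remark}
Let us be clear about what is not proved. Condition (F) is open for general $X$; the theorem says that it is the whole content of the existence problem. We prove no new case of \eqref{zeta}. We construct a homotopy type receiving maps from the fibers $Y_v$, rather than a topos containing them as closed subtopoi. Finally, our $Y$ depends on choices. In contrast with \cite{clausen}, we make no claim of uniqueness or of compatibility with all finite covers, though see Remark \ref{equivariant}.
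\end{remark}

\begin{remark}
The idea of correcting $\Z$-cohomology by means of compact higher homotopy groups is due to Clausen \cite{clausen}, and we use his results on the cohomology of such anima. His obstructions are killed by class field theory, which is special to dimension one. Our construction is an adelic form of Sullivan's arithmetic square \cite{sullivan}, written in terms of the simplicial Lie algebras of Quillen \cite{quillen}. The Euler characteristic count in Section \ref{bettisection} is of the kind used by Jannsen \cite{jannsen} to compare Galois cohomology with Deligne cohomology.
\end{remark}

\section{Background on condensed anima}

We refer to \cite{clausen}, Section 2 for the basic theory. Say that a condensed anima is \emph{of compact type} if it is connected and all its homotopy groups are compact Hausdorff. We need the following facts, which are \cite{clausen}, Lemma 3.5, Proposition 3.6 and Lemma 3.13.

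\begin{lemma}\label{compact}
Let $Z$ be of compact type.
\begin{enumerate}
\item The condensed cohomology $H^i(Z;-)$ commutes with filtered colimits, and sends discrete $\pi_1Z$-modules to discrete groups.
\item $R\Gamma(Z;\R)=\R$.
\item A cofiltered limit of anima of compact type is of compact type, and cohomology with discrete coefficients sends such limits to colimits.
\item $R\Gamma(B\R;D)=D$ for a discrete abelian group $D$, and $H^*(B\R;\R)=\R\oplus\R\theta$.
\end{enumerate}
\end{lemma}

For a connected scheme $T$, or for $T=\ol X$, we write $\Pi(T)$ for the limit in condensed anima of the connected $\pi$-finite anima under the \'etale homotopy type of $T$. We extend this to finite disjoint unions. By Lemma \ref{compact}, the cohomology of $\Pi(T)$ with coefficients in $\Z/n$, $\Z_\ell$ or $\Zh$ is the continuous \'etale cohomology of $T$, and for $\Q_\ell$ or $\A_f$ we get its rationalization.

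\begin{lemma}\label{acyclic}
Let $n\geq 1$. Then $K(\A/\Q,n)$ is acyclic for finite coefficients, and $K(\A,n)$ is acyclic for the discrete coefficients $\Q$.
\end{lemma}
\begin{proof}
We have $\A/\Q=\varprojlim\R/\Z$ along multiplication by positive integers. Hence $H^*(K(\A/\Q,n);\F_p)$ is the corresponding colimit of copies of $H^*(K(\Z,n+1);\F_p)$, and multiplication by $p$ on $K(\Z,n+1)$ kills the reduced cohomology. For the second claim, $K(\R,n)$ is acyclic for all discrete coefficients because $\R$ is contractible. Also $K(\Zh,n)=\varprojlim K(\Z/m,n)$ is $\Q$-acyclic by Lemma \ref{compact}, and $K(\A_f,n)$ is a filtered colimit of copies of it.
\end{proof}

For a map $A\to Z$ we write $Z/A$ for the cofiber, and $H^*(Z,A;-)$ for its reduced cohomology.

\section{Adelic Moore anima}\label{mooresection}

Fix a finite-dimensional graded $\Q$-vector space $V$, concentrated in degrees $\geq 2$. There is a rational wedge of spheres with reduced cohomology $V$, and we would like to take its points with values in a topological ring. In this section $R$ denotes one of the condensed rings $\Q,\Q_\ell,\A_f,\R,\A$.

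Let $N$ be the simplicial $\Q$-vector space whose normalized complex has $(V^{n+1})^*$ in degree $n$ and zero differential. Let $L_k$ be the part of bracket length $k$ in the free Lie algebra on $N$, formed levelwise. The Baker-Campbell-Hausdorff formula makes the nilpotent Lie algebra $\bigoplus_{k\leq c}L_k\otimes R$ into a simplicial condensed group $E_c(R)$. Set
$$B_c(R)=B|E_c(R)|,\qquad W(R)=\varprojlim_c B_c(R).$$
These are functorial in $R$, and $W(\A)=W(\A_f)\times W(\R)$. We have $B_0(R)=\ast$ and $B_1(R)=\prod_iK((V^i)^*\otimes R,i)$. Thus every $a\in V^i$ gives a class $a_R\in H^i(W(R);R)$, naturally in $R$.

\begin{lemma}\label{tower}
\begin{enumerate}
\item The space $\mathfrak{L}_n=\bigoplus_k\pi_nL_k$ is finite-dimensional, $\mathfrak L_0=0$, and $W(R)$ is connected with $\pi_{n+1}W(R)=\mathfrak{L}_n\otimes R$.
\item The map $B_{c+1}(R)\to B_c(R)$ is a principal fibration with fiber
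$$K_{c+1}(R)=\prod_{i\geq 2}K(\pi_{i-1}L_{c+1}\otimes R,i),$$
and $\Omega B_{c+1}(R)\to\Omega B_c(R)$ has a pointed section.
\item $W(\Q)$ is a discrete anima, and $a\mapsto a_\Q$ gives $V^i\simeq H^i(W(\Q);\Q)$ for all $i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In characteristic zero $L_k$ is a direct summand of $N^{\otimes k}$. By the Eilenberg-Zilber theorem, $\pi_*L_k$ is therefore finite-dimensional and concentrated in degrees $\geq k$. As a pointed simplicial condensed set, $E_c(R)$ is the product of the $L_k\otimes R$ for $k\leq c$. This gives 1, and also the section in 2. The rest of 2 comes from the central extension
$$1\to L_{c+1}\otimes R\to E_{c+1}(R)\to E_c(R)\to 1$$
and the fact that a complex of $\Q$-vector spaces splits as the sum of its homology groups.

For 3, a basis of $V$ identifies $N$ with the reduced chains on a wedge $T$ of simplicial spheres $\Delta^n/\partial\Delta^n$, with $n\geq 1$. Let $\Phi$ be Milnor's free simplicial group on $T$, so that $B\Phi\simeq\Sigma T$. Then $E_c(\Q)$ is the levelwise Malcev completion of the class $c$ nilpotent quotient of $\Phi$. By induction on $c$, the map from this quotient to $E_c(\Q)$ rationalizes homotopy groups. By the theorem of Curtis \cite{curtis}, the connectivity of the terms of the lower central series of $\Phi$ tends to infinity. Hence $\Sigma T\to W(\Q)$ is a rationalization. Its composition with the map to $B_1(\Q)$ is the Hurewicz map, and 3 follows.
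\end{proof}

\begin{proposition}\label{moore}
The fiber $F$ of $W(\Q)\to W(\A)$ is of compact type, with $\pi_nF=\mathfrak{L}_n\otimes\A/\Q$. It is acyclic for finite coefficients and for $\Zh$, $\A_f$ and $\R$. The classes $a_\Q$ give $V^i\simeq H^i(F;\Q)$ for $i>0$.
\end{proposition}
\begin{proof}
The homotopy groups are read off from Lemma \ref{tower}. Acyclicity for finite coefficients follows from Lemma \ref{acyclic} by induction on the Postnikov tower. Passing to the limit gives the case of $\Zh$, and Lemma \ref{compact} then gives the cases of $\A_f$ and $\R$. The fiber of $F\to W(\Q)$ is $\Omega W(\A)\simeq\prod_{n\geq 1}K(\mathfrak{L}_n\otimes\A,n)$, which is $\Q$-acyclic by Lemma \ref{acyclic}. So $H^*(W(\Q);\Q)\simeq H^*(F;\Q)$.
\end{proof}

A fibration with fiber $F$ therefore changes the rational cohomology of a profinite anima and nothing else. More precisely:

\begin{proposition}\label{square}
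Let $Z$ be a connected condensed anima with profinite homotopy groups, and let $f:Z\to W(\A_f)$ be a map. Extend it by the constant map to $W(\R)$, and set
$$Z_f=Z\times_{W(\A)}W(\Q).$$
Then $Z_f$ is of compact type, $Z_f\to Z$ is an isomorphism on cohomology with finite coefficients, and
$$R\Gamma(Z_f;\Z)\simeq R\Gamma(Z;\Zh)\times_{R\Gamma(Z;\A_f)}\Big(\Q\oplus\bigoplus_iV^i[-i]\Big),$$
where $a\in V^i$ maps to $f^*a_{\A_f}$.
\end{proposition}
\begin{proof}
We have a fiber sequence $F\to Z_f\to Z$. Compact Hausdorff groups are closed under extensions in condensed groups (\cite{clausen}, Section 2), so $Z_f$ is of compact type. By Proposition \ref{moore}, $Z_f$ and $Z$ have the same cohomology with finite coefficients, with $\Zh$-coefficients and with $\A_f$-coefficients.

By Lemma \ref{compact}, the higher cohomology of $Z$ with coefficients in a discrete $\Q$-vector space with $\pi_1Z$-action vanishes, since this is so for $\pi$-finite anima. Thus the Serre spectral sequence shows that the second map in
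$$H^*(W(\Q);\Q)\to H^*(Z_f;\Q)\to H^*(F;\Q)$$
is injective. The composite is an isomorphism, so $H^*(Z_f;\Q)=\Q\oplus V$. The image of $a_\Q$ in $H^i(Z_f;\A_f)$ is $f^*a_{\A_f}$, because the square defining $Z_f$ commutes. We conclude using the exact sequence $0\to\Z\to\Zh\oplus\Q\to\A_f\to 0$.
\end{proof}

The difficulty lies in producing $f$. Prescribing the classes $f^*a_{\A_f}$ amounts to giving a map to $B_1(\A_f)$, and this must be lifted through the whole tower. We will use the following criterion.

\begin{lemma}\label{lift}
Let $\ell$ be a prime, and let $A\to P\to Z$ be maps of condensed anima such that:
\begin{enumerate}
\item $P/A$ is the suspension of a pointed condensed anima;
\item $H^*(Z,A;\Q_\ell)\to H^*(P,A;\Q_\ell)$ is injective;
\item $H^i(Z;\Q_\ell)\to H^i(A;\Q_\ell)$ is zero for all $i>0$.
\end{enumerate}
Then every map $Z\to B_c(\Q_\ell)$ lifts to $B_{c+1}(\Q_\ell)$, and is nullhomotopic on $A$.
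\end{lemma}
\begin{proof}
We drop $\Q_\ell$ from the notation. A pointed map from a suspension to $B_c$ lifts to $B_{c+1}$, because $\Omega B_{c+1}\to\Omega B_c$ has a pointed section. Now take a pointed map $Z/A\to B_c$. The obstruction to lifting it is a finite collection of classes in $H^*(Z,A)$. They vanish in $H^*(P,A)$ by 1, hence vanish by 2. So every pointed map $Z/A\to B_c$ lifts.

It therefore suffices to show that every map $g:Z\to B_c$ factors through $q:Z\to Z/A$ up to homotopy. We argue by induction on $c$, the case $c=0$ being trivial. By the inductive hypothesis and the first paragraph, there is a pointed map $g':Z/A\to B_c$ such that $g$ and $g'q$ lift the same map to $B_{c-1}$. They differ by the action of a map $e:Z\to K_c$. By 3, $e$ factors through a pointed map $e':Z/A\to K_c$. Acting on $g'$ by $e'$ gives the desired factorization.
\end{proof}

We will also need to pass from $\ell$-adic nullhomotopies to adelic ones.

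\begin{lemma}\label{null}
Let $Z'\to Z$ be a map such that $H^i(Z;\A_f)\to\prod_\ell H^i(Z';\Q_\ell)$ is injective for all $i>0$. Let $f:Z\to W(\A_f)$ be a map such that the induced maps $Z'\to B_c(\Q_\ell)$ are nullhomotopic for all $c$ and $\ell$. Then $f$ is nullhomotopic.
\end{lemma}
\begin{proof}
It suffices to lift any nullhomotopy of $f_c:Z\to B_c(\A_f)$ to one of $f_{c+1}$. The given nullhomotopy factors $f_{c+1}$ through a map $e:Z\to K_{c+1}(\A_f)$, and we need $e$ to be nullhomotopic. Consider the exact sequence of pointed sets
$$[Z',\Omega B_{c+1}(\Q_\ell)]\to[Z',\Omega B_c(\Q_\ell)]\to[Z',K_{c+1}(\Q_\ell)]\to[Z',B_{c+1}(\Q_\ell)].$$
The first map is surjective by Lemma \ref{tower}, so the last has trivial kernel. Hence $e$ vanishes in $[Z',K_{c+1}(\Q_\ell)]$ for every $\ell$. By the injectivity hypothesis, $e$ is nullhomotopic.
\end{proof}

\section{Background on the cohomology of the fibers}

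We return to the scheme $X$. For a prime $\ell$, write $M_j=H^j(X_{\ol\Q};\Q_\ell)$. This is a representation of $G=\on{Gal}(\ol\Q/\Q)$. For a prime $v$, let $G_v\subset G$ be a decomposition group, let $X_{\ol v}=X\otimes\ol\F_v$, and let $\varphi$ be the geometric Frobenius. We have the specialization map
$$\on{sp}_v:H^j(X_{\ol v};\Q_\ell)^{\varphi=1}\to M_j^{G_v}.$$
The next lemma collects consequences of standard results. It matters that $v=\ell$ is allowed. For $v\neq\ell$, compare \cite{fm}, Section 10.

\begin{lemma}\label{local}
Let $v$ and $\ell$ be primes.
\begin{enumerate}
\item $\Q_\ell(1)$ is not a $G_v$-subquotient of $M_j$. In particular $H^2(G_v;M_j)=0$.
\item $\varphi$ acts trivially on its generalized $1$-eigenspace in $H^j(X_{\ol v};\Q_\ell)$.
\item $\dim H^j(X_{\ol v};\Q_\ell)^{\varphi=1}\leq\dim M_j^{G_v}$.
\item The map $H^i(X_v;\A_f)\to\prod_\ell H^i(X_v;\Q_\ell)$ is injective.
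\end{enumerate}
\end{lemma}
\begin{proof}
For $v\neq \ell$, the eigenvalues on $M_j$ of a lift of $\varphi$ have weights $\geq 0$, by de Jong's alterations \cite{dejong} and the weight spectral sequence \cite{rz}. The weight of $\Q_\ell(1)$ is $-2$. For $v=\ell$, the Hodge-Tate decomposition \cite{faltings} writes $M_j\otimes\C_\ell$ as a sum of twists $\C_\ell(-q)$ with $q\geq 0$. Together with local Tate duality this proves 1.

By \cite{dejong} there is a proper hypercover $T_\bullet\to X_v$ by smooth projective $\F_v$-schemes. Writing $\ol T_a=T_a\otimes\ol\F_v$, we get a $\varphi$-equivariant spectral sequence
$$E_1^{a,b}=H^b(\ol T_a;\Z_\ell)\Rightarrow H^{a+b}(X_{\ol v};\Z_\ell).$$
For $b>0$, the number $1$ is not an eigenvalue of $\varphi$ on $E_1^{a,b}\otimes\Q$. If $\ell\neq v$ this is by \cite{deligne}. If $\ell=v$, the eigenvalues occur in crystalline cohomology, and we apply \cite{km}. The row $b=0$ is $D\otimes\Z_\ell$, where $D$ is the integral cochain complex of the simplicial finite set $\pi_0\ol T_\bullet$. So the generalized $1$-eigenspace in $H^j(X_{\ol v};\Q_\ell)$ is that of $H^j(D)\otimes\Q_\ell$, on which $\varphi$ has finite order. This proves 2, and shows that the left side of 3 is independent of $\ell$.

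For 4, fix $i$. For $b>0$, the number $\det(1-\varphi\mid H^b(\ol T_a;\Q_\ell))$ is a nonzero integer independent of $\ell\neq v$. By Gabber's theorem \cite{gabber}, $H^b(\ol T_a;\Z_\ell)$ is torsionfree for almost all $\ell$. So for almost all $\ell$, the map $1-\varphi$ is invertible on every $E_1^{a,b}$ with $b>0$ and $a+b\leq i+1$. For such $\ell$ we get
$$H^i(X_v;\Z_\ell)\simeq H^i(\on{Fib}(1-\varphi:D\to D))\otimes\Z_\ell.$$
Hence $H^i(X_v;\Z_\ell)$ is torsionfree for almost all $\ell$. As $H^i(X_v;\A_f)=\Q\otimes\prod_\ell H^i(X_v;\Z_\ell)$, this proves 4.

It remains to prove 3. By a theorem of Berkovich \cite{berkovich}, valid for all $\ell$ including $\ell=v$, the space $M_j^{G_v}$ is the $j$-th cohomology with $\Q_\ell$-coefficients of the topological space underlying the analytification of $X_{\Q_v}$. So the right side of 3 is also independent of $\ell$. We may thus assume $\ell\neq v$, and we show that $\on{sp}_v$ is injective.

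Let $X'$ be the base change of $X$ to the strict henselization of $\Z$ at $v$. By proper base change, specialization is the composite
$$H^j(X';\Q_\ell)\to H^j(X'[1/v];\Q_\ell)\to M_j.$$
Since $X'$ is regular, absolute purity \cite{fujiwara} identifies the $j$-th cohomology of $X'$ with supports in $X_{\ol v}$ with $H^{2d-j}(X_{\ol v};\Q_\ell)^*(-d)$. As $X_{\ol v}$ is proper of dimension $d-1$, this has weights $\geq 2$ by \cite{deligne}, and it surjects onto the kernel of the first map. The kernel of the second map is $H^1(I_v;M_{j-1})=(M_{j-1})_{I_v}(-1)$, with $I_v$ the inertia group, and this also has weights $\geq 2$. So neither kernel contains a nonzero $\varphi$-invariant vector.
\end{proof}

\section{From Betti numbers to suspensions}\label{bettisection}

In this section we fix $\ell$, and cohomology has coefficients in $\Q_\ell$ unless otherwise indicated. Let $S$ be any finite set of primes containing $\ell$ such that $X$ is smooth over $U=\on{Spec}\Z[1/S]$. Let $G_S=\pi_1U$ and $X_S=\bigsqcup_{v\in S}X_v$. Define
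$$R\Gamma_!(X)=\on{Fib}(R\Gamma(X)\to R\Gamma(X_S)),\qquad R\Gamma_!(M_j)=\on{Fib}\Big(R\Gamma(G_S;M_j)\to\bigoplus_{v\in S}R\Gamma(G_v;M_j)\Big).$$
Let $\Z_v^h$ be the henselization of $\Z$ at $v$, with fraction field $\Q_v^h$. By proper base change and excision, $R\Gamma_!(X)$ is also the cohomology of $X_U$ relative to $\bigsqcup_{v\in S}X_{\Q_v^h}$. This gives a Leray spectral sequence $H^a_!(M_j)\Rightarrow H_!^{a+j}(X)$. Clearly $H^0_!(M_j)=0$, and $H^a_!(M_j)=0$ for $a\geq 3$ by part 1 of Lemma \ref{local}. So the spectral sequence reduces to short exact sequences
\begin{equation}\label{leray}
0\to H^2_!(M_{i-2})\to H^i_!(X)\to H^1_!(M_{i-1})\to 0.
\end{equation}

We introduce the following numbers:
\begin{align*}
u_j&=\sum_{v\in S}\dim M_j^{G_v}, & s_j&=\dim\ker\Big(H^1(G_S;M_j)\to\bigoplus_{v\in S}H^1(G_v;M_j)\Big),\\
w_j&=\sum_{v\in S}\dim H^j(X_{\ol v})^{\varphi=1}, & \rho_j&=\on{rank}\big(H^j(X)\to H^j(X_S)\big).
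\end{align*}
They vanish for $j<0$. We have $\rho_0=1$, and $u_j\geq w_j$ by Lemma \ref{local}.

\begin{proposition}\label{count}
For all $i\geq 1$ we have
$$\dim H^i(X)=\wt b_{i-2}+\rho_i+(\rho_{i-1}-\delta_{i,1})+\sum_{j=i-2}^{i-1}\big((u_j-w_j)+s_j\big).$$
In particular $\dim H^i(X)\geq\wt b_{i-2}$.
\end{proposition}
\begin{proof}
Let $M_j^\pm$ be the eigenspaces of complex conjugation. By Tate's formulas (\cite{nsw}, 7.3.1 and 8.7.4), the Euler characteristic of $M_j$ is $-\dim M_j^-$ over $G_S$, is $-\dim M_j$ over $G_\ell$, and is $0$ over $G_v$ for $v\neq\ell$. Hence
$$\dim H^2_!(M_j)-\dim H^1_!(M_j)=\dim M_j^+=\dim H^j(X_\infty;\Q)=\wt b_j+\delta_{j,0}.$$
We have $\dim M_j^{G_S}=\delta_{j,0}$, by connectedness and by purity at a prime outside $S$. So the definition of $R\Gamma_!$ gives $\dim H^1_!(M_j)=u_j+s_j-\delta_{j,0}$. By \eqref{leray} we deduce
$$\dim H^i_!(X)=\wt b_{i-2}-\delta_{i,1}+\sum_{j=i-2}^{i-1}(u_j+s_j).$$
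On the other hand $\dim H^{i-1}(X_S)=w_{i-1}+w_{i-2}$, and the long exact sequence of the pair $(X,X_S)$ gives
$$\dim H^i(X)=\rho_i+\dim H^i_!(X)-\big(\dim H^{i-1}(X_S)-\rho_{i-1}\big).$$
Combining these gives the formula.
\end{proof}

\emph{For the rest of this section we assume that $\dim H^i(X)=\wt b_{i-2}$ for all $i\geq 1$.}

\begin{lemma}\label{equality}
We have $\rho_i=0$ for all $i\geq 1$, and $s_j=0$ for all $j$. Moreover, for all $j$ the composite
$$H^j(X_S)\overset{\partial}{\longrightarrow} H^{j+1}_!(X)\to H^1_!(M_j)$$
is surjective.
\end{lemma}
\begin{proof}
Every term after $\wt b_{i-2}$ in Proposition \ref{count} is nonnegative, hence zero. This gives the first two claims, and also $u_j=w_j$.

Next we show that $\on{sp}_v$ is injective for all $v\in S$, including $v=\ell$. Let $x$ be in its kernel. By part 2 of Lemma \ref{local}, the $\varphi$-invariants of $H^j(X_{\ol v})$ map isomorphically to the coinvariants. So it suffices to show the vanishing of the class
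$$x'\in H^1(\F_v;H^j(X_{\ol v}))\subset H^{j+1}(X_v)=H^{j+1}(X_{\Z_v^h})$$
defined by $x$. The restriction of $x'$ to $X_{\Q_v^h}$ lies in the first step of the Hochschild-Serre filtration, and its image in $H^1(G_v;M_j)$ vanishes because $\on{sp}_v(x)=0$. Since $H^2(G_v;M_{j-1})=0$, this restriction is zero. By the Mayer-Vietoris sequence, $x'$ then extends to a class on $X$. As $\rho_{j+1}=0$, we get $x'=0$.

Since $u_j=w_j$, the maps $\on{sp}_v$ are now bijective. Up to sign, the composite in the statement equals
$$H^j(X_S)\to\bigoplus_{v\in S}H^j(X_{\ol v})^{\varphi=1}\overset{\on{sp}}{\longrightarrow}\bigoplus_{v\in S}M_j^{G_v}\overset{\partial}{\longrightarrow}H^1_!(M_j).$$
The first map is surjective because $\F_v$ has cohomological dimension one, and the last is surjective because $s_j=0$.
\end{proof}

Thus all the cohomology of $X$ in positive degrees comes from the left term of \eqref{leray}. We now turn this into a statement about spaces.

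Let $J$ be the nerve of the profinite groupoid with object set $S$ and with $G$ as the set of morphisms between any two objects. It is a simplicial profinite set with $|J|\simeq BG$. Let $J^0\subset J$ be the disjoint union of the nerves of the groups $G_v$, for $v\in S$. For $0\leq m\leq\infty$, let $J^m$ be the union of $J^0$ and the $m$-skeleton of $J$. Set
$$D^m=\Pi(X_\Q)\times_{BG}|J^m|.$$
The formation of $\Pi$ commutes with passage to finite \'etale covers and their cofiltered limits, so $D^0=\bigsqcup_{v\in S}\Pi(X_{\Q_v^h})$. We can therefore define
$$P^0=\bigsqcup_{v\in S}\Pi(X_{\Z_v^h}),\qquad P^m=P^0\sqcup_{D^0}D^m.$$
We get a sequence of condensed anima $P^0\to P^1\to P^2\to P^\infty\to\Pi(X)$, and $H^*(P^0)=H^*(X_S)$.

\begin{proposition}\label{skeleta}
The map $H^*(X)\to H^*(P^\infty)$ is injective, and $P^1\to P^2\to P^\infty$ satisfies the three hypotheses of Lemma \ref{lift}.
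\end{proposition}
\begin{proof}
Write $J_2$ and $J^1_2$ for the profinite sets of $2$-simplices of $J$ and $J^1$. Then $|J^2|$ is obtained from $|J^1|$ by attaching $\Delta^2\times J_2$ along $(\partial\Delta^2\times J_2)\cup(\Delta^2\times J_2^1)$. Pushouts are stable under base change, so $P^2/P^1=D^2/D^1$ is the double suspension of the cofiber of
$$\Pi(X_\Q)\times_{BG}J^1_2\to\Pi(X_\Q)\times_{BG}J_2.$$
This is hypothesis 1.

Let $C^\bullet(M_j)$ be the complex of normalized continuous cochains on $J$ with coefficients in $M_j$ which vanish on $J^0$. It lives in degrees $\geq 1$, and computes the fiber of $R\Gamma(G;M_j)\to\bigoplus_{v\in S}R\Gamma(G_v;M_j)$. For $n<m$, its naive truncation $C^\bullet_{n,m}(M_j)$ to degrees $n<a\leq m$ computes the cohomology of the pair $(|J^m|,|J^n|)$. The higher direct images of $\Q_\ell$ along $\Pi(X_\Q)\to BG$ are the $M_j$. So we have Leray spectral sequences
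\begin{equation}\label{ss}
E_2^{a,j}=H^a(C^\bullet_{n,m}(M_j))\Rightarrow H^{a+j}(P^m,P^n).
\end{equation}
They are natural in $(n,m)$, and for $(n,m)=(0,\infty)$ there is a map to \eqref{ss} from the spectral sequence which gave \eqref{leray}.

We make three claims about $C^\bullet(M_j)$: its cohomology vanishes in degrees $\geq 3$, the map $H^1_!(M_j)\to H^1(C^\bullet(M_j))$ is bijective, and the map $H^2_!(M_j)\to H^2(C^\bullet(M_j))$ is injective.

For the first claim, $G$ has an open subgroup of cohomological dimension $2$. Its continuous cohomology with values in a $\Z_\ell$-lattice vanishes in degrees $\geq 3$; there is no $\varprojlim^1$ term, as $H^2$ is right exact. By transfer, $H^a(G;M_j)=0$ for $a\geq 3$. Also $H^a(G_v;M_j)=0$ for $a\geq 2$, by Lemma \ref{local}.

For the other two claims, note that the kernel of $G\to G_S$ is topologically generated by the inertia groups at primes $q\notin S$. A continuous $G$-equivariant homomorphism from this kernel to $M_j$ restricts on such an inertia group to a $G_q$-equivariant map $\Z_\ell(1)\to M_j$, which is zero by Lemma \ref{local}. By the inflation-restriction sequence, $H^a(G_S;M_j)\to H^a(G;M_j)$ is bijective for $a\leq 1$ and injective for $a=2$. The claims follow by the five lemma.

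For $(n,m)=(1,\infty)$ and for $(n,m)=(1,2)$, the spectral sequence \eqref{ss} is now concentrated in the column $a=2$. The map between the two is the inclusion of the $2$-cocycles in the $2$-cochains. This gives hypothesis 2.

For $(n,m)=(0,\infty)$ we get short exact sequences
\begin{equation}\label{leray2}
0\to H^2(C^\bullet(M_{i-2}))\to H^i(P^\infty,P^0)\to H^1(C^\bullet(M_{i-1}))\to 0.
\end{equation}
Comparing with \eqref{leray}, we see that $H^*_!(X)\to H^*(P^\infty,P^0)$ is injective. Now compare the long exact sequences of the pairs $(\Pi(X),P^0)$ and $(P^\infty,P^0)$. We find that $H^*(X)\to H^*(P^\infty)$ is injective, and that these two groups have the same image in $H^*(P^0)$.

Finally, let $x\in H^i(P^\infty)$ with $i\geq 1$. Since $\rho_i=0$, it lifts to a class $y\in H^i(P^\infty,P^0)$. By Lemma \ref{equality}, $H^{i-1}(P^0)$ surjects onto the right term of \eqref{leray2}, so we can choose $y$ in the left term. For $(n,m)=(0,1)$ the spectral sequence \eqref{ss} is concentrated in the column $a=1$, so $y$ maps to zero in $H^i(P^1,P^0)$. Hence $x$ vanishes on $P^1$, which is hypothesis 3.
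\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
The inequality is Proposition \ref{count}. Suppose equality holds, and take two classes of positive degree on $X$. By Proposition \ref{skeleta}, their restrictions to $P^\infty$ lift to $H^*(P^\infty,P^1)$. This ring embeds in the reduced cohomology of a suspension, where all products vanish. So the product vanishes on $P^\infty$, and therefore on $X$.
\end{proof}

The statement we will use is the following stronger one.

\begin{corollary}\label{unobstructed}
Let $V$ be as in Section \ref{mooresection}. Every map $\Pi\to B_c(\Q_\ell)$ lifts to $B_{c+1}(\Q_\ell)$. Its restrictions to $|X(\C)|$ and to $\Pi(X_v)$, for any prime $v$, are nullhomotopic.
\end{corollary}
\begin{proof}
The higher direct images along the open embedding of \'etale topoi $X\subset\ol X$ are killed by $2$, so $H^*(\Pi)=H^*(X)$. By Proposition \ref{skeleta} and Lemma \ref{lift}, the given map lifts after restriction to $P^\infty$. The obstruction classes in $H^*(\Pi)$ thus vanish in $H^*(P^\infty)$, hence vanish.

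By the same lemma the map is nullhomotopic on $P^1$, and so on $P^0$. We may choose $S$ to contain $v$. Then $\Pi(X_v)\to\Pi$ and $\Pi(X_{\ol\Q})\to\Pi$ both factor through $P^0$. The map $|X(\C)|\to\Pi$ factors through $\Pi(X_{\ol\Q})$.
\end{proof}

\section{Weil-\'etale anima}

We first make axiom 3 of Definition \ref{wedef} explicit.

\begin{lemma}\label{regulator}
Let $Y$ be a condensed anima over $\Pi\times B\R$ with a lift $Y_\infty\to Y$. Suppose that axiom 2 holds and that $\bigoplus_iH^i(Y;\Z)$ is finitely generated. For $i>0$ set $V^i=H^i(Y;\Z)\otimes\Q$. Then there are natural maps
$$r^i:V^i\otimes\R\to\wt H^{i-2}(X_\infty;\R),$$
and axiom 3 holds if and only if they are all isomorphisms.
\end{lemma}
\begin{proof}
We have $H^*(Y_\infty;\Z)=H^*(X_\infty;\Z)$, which is finitely generated, and $H^*(Y_\infty;\R)=H^*(X_\infty;\R)\oplus\theta H^*(X_\infty;\R)$. By axiom 2, the boundary map gives
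\begin{equation}\label{realc}
H^i_c(Y;\R)=\wt H^{i-1}(X_\infty;\R)\oplus\theta\wt H^{i-2}(X_\infty;\R).
\end{equation}
Note that cup product with $\theta$ is exact on these groups.

Axiom 2 also gives $H^0(Y;\Z)=\Z$, and shows that $H^i(Y;\R)\to H^i(X_\infty;\R)$ is zero for $i>0$. Hence $H^i(Y;\Z)\to H^i(X_\infty;\Z)$ has finite image for $i>0$. So $H^0_c(Y;\Z)=0$, and for $i>0$ we have exact sequences
\begin{equation}\label{intc}
0\to\wt H^{i-1}(X_\infty;\R)\to H^i_c(Y;\Z)\otimes\R\to V^i\otimes\R\to 0.
\end{equation}
The natural map from the middle term of \eqref{intc} to \eqref{realc} is the identity on $\wt H^{i-1}(X_\infty;\R)$. We define $r^i$ to be the induced map on quotients, and the claim follows.
\end{proof}

Now we can prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $Y$ is a Weil-\'etale anima. By axiom 3, $\Lambda=H^*(Y;\Z)$ is finitely generated. By axiom 1, $R\Gamma(\ol X;\Z_\ell)$ is the $\ell$-completion of the perfect complex $R\Gamma(Y;\Z)$, so $H^i(\ol X;\Z_\ell)=\Lambda^i\otimes\Z_\ell$. The ranks are given by Lemma \ref{regulator}. Thus (F) holds.

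Conversely, assume (F). Then $H^i(\Pi;\Zh)\simeq\Lambda^i\otimes\Zh$. Hence $H^i(\Pi;\A_f)$ is a free $\A_f$-module, of rank $\wt b_{i-2}$ if $i>0$, and
\begin{equation}\label{inj}
H^i(\Pi;\A_f)\hookrightarrow\prod_\ell H^i(\Pi;\Q_\ell).
\end{equation}
In particular pairs $(V,r)$ as in the statement exist. Fix one. Since $V^1=0$, Section \ref{mooresection} applies to $V$. Also, the standing assumption of Section \ref{bettisection} holds for every $\ell$.

\emph{The space.} The inclusions $V^i\subset H^i(\Pi;\A_f)$ give a map $f_1:\Pi\to B_1(\A_f)$. Suppose it has been lifted to $f_c:\Pi\to B_c(\A_f)$. The obstruction to lifting further is a finite collection of classes in $H^*(\Pi;\A_f)$. Their images in $H^*(\Pi;\Q_\ell)$ form the obstruction to lifting the induced map to $B_c(\Q_\ell)$, so they vanish by Corollary \ref{unobstructed}. By \eqref{inj} the obstruction is zero. In the limit we get a map $f:\Pi\to W(\A_f)$ with $f^*a_{\A_f}=a$ for all $a\in V$. Set
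$$Y_0=\Pi\times_{W(\A)}W(\Q),\qquad Y=Y_0\times B\R.$$
By Proposition \ref{square} and Lemma \ref{compact}, $Y_0$ is of compact type, axioms 1 and 2 hold, and $R\Gamma(Y;\Z)=R\Gamma(Y_0;\Z)$.

\emph{Finite generation.} Let $i>0$, and let $V^i_\Z\subset V^i$ be a lattice. The map $H^i(\Pi;\Zh)\to V^i\otimes\A_f$ has finite kernel, and its image lies between $mV^i_\Z\otimes\Zh$ and $m^{-1}V^i_\Z\otimes\Zh$ for some $m\geq 1$. Since $\A_f=\Q+m\Zh$, the map $H^i(\Pi;\Zh)\oplus V^i\to H^i(\Pi;\A_f)$ is surjective, and so is its analog $\Zh\oplus\Q\to\A_f$ in degree zero. Proposition \ref{square} then gives $H^0(Y;\Z)=\Z$ and
$$H^i(Y;\Z)=H^i(\Pi;\Zh)\times_{H^i(\Pi;\A_f)}V^i.$$
This is an extension of a lattice in $V^i$ by a finite group, and it vanishes for large $i$. So $H^*(Y;\Z)$ is finitely generated, and its $\Q$-structure is $V$.

\emph{The finite places.} By Corollary \ref{unobstructed} and part 4 of Lemma \ref{local}, we can apply Lemma \ref{null} with $Z'=Z=\Pi(X_v)$. So $f$ is nullhomotopic on $\Pi(X_v)$. A nullhomotopy lifts $\Pi(X_v)\to\Pi$ to $Y_0$, with constant component in $W(\Q)$. This gives the lift $Y_v\to Y$.

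\emph{The infinite place.} The topos of $\ol X$ is glued from those of $X$ and $X_\infty$ along $X(\C)$ with its involution. Hence the two maps $|X(\C)|\to\Pi$, through $\Pi(X)$ and through $|X_\infty|$, are homotopic. Moreover $H^*(X_\infty;\Q)\to H^*(X(\C);\Q)$ is injective. So we can apply Lemma \ref{null} to $|X(\C)|\to|X_\infty|$, and $f$ is nullhomotopic on $|X_\infty|$.

A lift $Y_\infty\to Y$ consists of a map $g:Y_\infty\to W(\Q)$, a homotopy from $g$ to $f$ in $W(\A_f)$, and a homotopy from $g$ to the constant map in $W(\R)$. We take $g$ to be constant, and for the first homotopy we use the nullhomotopy just found. The second homotopy is then an arbitrary map $h:Y_\infty\to\Omega W(\R)$. By Lemma \ref{tower}, the projection
$$\Omega W(\R)\to\Omega B_1(\R)=\prod_iK((V^i)^*\otimes\R,i-1)$$
has a section. So we may prescribe the classes $h^*(\Omega a_\R)\in H^{i-1}(Y_\infty;\R)$ to be any linear function of $a\in V^i$. Lift $r^i$ to a linear map $\wt r^i:V^i\to H^{i-2}(X_\infty;\R)$, and choose $h$ with
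$$h^*(\Omega a_\R)=\epsilon_i\,\theta\cup\wt r^i(a),$$
for signs $\epsilon_i$ to be determined.

\emph{The regulator.} Let $a\in V^i$. The corresponding class in $H^i(Y;\Q)$ is represented by the composite $Y\to W(\Q)\to K(\Q,i)$. Since $g$ is constant, this map comes with a nullhomotopy $t_1$ on $Y_\infty$. Together they give a lift of $a$ to $H^i_c(Y;\Q)=H^i_c(Y;\Z)\otimes\Q$. On the other hand, by the definition of $Y_0$ as a fiber product, the composite $Y\to K(\Q,i)\to K(\R,i)$ has a nullhomotopy $t_2$ on all of $Y$. So the image of our lift in $H^i_c(Y;\R)$ is the boundary of the class in $H^{i-1}(Y_\infty;\R)$ which measures the difference between $t_1$ and $t_2$. By construction this class is $h^*(\Omega a_\R)$, up to a sign depending only on $i$. Choose $\epsilon_i$ to cancel that sign. Then the regulator of $Y$ is $r$, and axiom 3 holds by Lemma \ref{regulator}.
\end{proof}

\begin{remark}\label{equivariant}
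Suppose a finite group $\Gamma$ acts on $X$, preserving $V$ and $r$. Then the construction can be made $\Gamma$-equivariant. Indeed, the tower $B_c(R)$ and the sections of Lemma \ref{tower} are functorial in $V$. For rational coefficient systems, $\Gamma$-equivariant cohomology is the subspace of invariants in ordinary cohomology. So the equivariant obstruction classes vanish because the ordinary ones do, and $f_1$, $\wt r$ and $h$ can be chosen equivariantly.
\end{remark}

\section{The comparison with some theorems of Morin}\label{morinsection}

The hypotheses of Corollary \ref{maincor} are the following two conjectures (\cite{morin}, Conjectures 1.2 and 1.4), in which $\Z(d)$ is Bloch's cycle complex.
\begin{enumerate}
\item[(L)] $H^i(X_{et};\Z(d))$ is finitely generated for $0\leq i\leq 2d$.
\item[(B)] For all $j\geq 0$, Beilinson's regulator induces an isomorphism
$$H^{2d-1-j}(X;\Q(d))\otimes\R\simeq\wt H^j(X_\infty;\R)^*.$$
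\end{enumerate}
In (B) we have used Poincar\'e duality on $X(\C)$ to identify the real Deligne cohomology in degree $2d-1-j$ and weight $d$ with the dual of $H^j(X_\infty;\R)$.

Assume (L). By \cite{morin}, Theorem 1.3, there is a perfect complex $R\Gamma_W(\ol X;\Z)$ sitting in an exact triangle
$$R\on{Hom}(\tau_{\geq 0}R\Gamma(X;\Q(d)),\Q[-2d-2])\to R\Gamma(\ol X;\Z)\to R\Gamma_W(\ol X;\Z),$$
where the truncation is cohomological. The restriction map $R\Gamma(\ol X;\Z)\to R\Gamma(X_\infty;\Z)$ extends uniquely to $R\Gamma_W(\ol X;\Z)$, and $R\Gamma_{W,c}(X;\Z)$ is defined as the fiber of the extension.

\begin{proof}[Proof of Corollary \ref{maincor}]
Write $C=R\Gamma_W(\ol X;\Z)$. The first term of the triangle is rational, so the profinite completion of $C$ is $R\Gamma(\ol X;\Zh)$. As $C$ is perfect, $V^i=H^i(C)\otimes\Q$ is a $\Q$-structure on $H^i(\ol X;\A_f)$, and
$$C\simeq R\Gamma(\ol X;\Zh)\times_{R\Gamma(\ol X;\A_f)}(C\otimes\Q).$$
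Since $X$ is normal, $H^i(\ol X;\Z)$ is torsion for $i>0$. So $V^i$ is dual to $H^{2d+1-i}(X;\Q(d))$ for $0<i\leq 2d+1$, and is zero for larger $i$. We have $V^1=0$, because $\on{CH}^d(X)$ is finite (\cite{katosaito}). For $i\geq 2$, the inverse transpose of (B) is an isomorphism $r^i:V^i\otimes\R\simeq\wt H^{i-2}(X_\infty;\R)$. Thus (F) holds with $\Lambda=H^*(C)$. Let $Y$ be the Weil-\'etale anima constructed from $(V,r)$.

A map of complexes of $\Q$-vector spaces is determined up to homotopy by its effect on cohomology. So Proposition \ref{square} expresses $R\Gamma(Y;\Z)$ as the same fiber product as $C$. This gives an isomorphism $R\Gamma(Y;\Z)\simeq C$ which induces the identity on profinite completions. Under it, the two restriction maps to $R\Gamma(X_\infty;\Z)$ have the same completion, namely the restriction map on $R\Gamma(\ol X;\Zh)$. Homotopy classes of maps between perfect complexes form a finitely generated abelian group, which injects into its completion. So the two restriction maps agree, and $R\Gamma_c(Y;\Z)\simeq R\Gamma_{W,c}(X;\Z)$.
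\end{proof}

By \eqref{realc} and \eqref{intc}, the trivialization $\lambda$ for $Y$ is determined by the maps $r^i$. Morin's trivialization is built from the same regulators. So the formulas \eqref{zeta} for $Y$ are the ones studied in \cite{morin}, now as statements about the untruncated cohomology of a space.

\begin{example}
Let $K$ be a number field and $X=\mathbb{P}^n_{\mathcal{O}_K}$. Then (L) holds by \cite{morin}, and (B) follows from Borel's theorem on regulators. The nonzero pieces of $V$ are among
$$V^{2m}=\on{Hom}(K_{2m-1}(\mathcal{O}_K),\Q),\qquad 1\leq m\leq n+1.$$
The fiber of $Y_0\to\Pi$ has homotopy groups $\mathfrak{L}_*\otimes\A/\Q$, where $\mathfrak{L}_*$ is the free graded Lie algebra on the groups $K_{2m-1}(\mathcal{O}_K)\otimes\Q$, placed in degrees $2m-1$. Its fundamental group is the solenoid $\mathcal{O}_K^\times\otimes\A/\Q$, familiar from the connected component of the idele class group. The higher $K$-groups contribute solenoids in higher homotopy. If $K/\Q$ is abelian, then \eqref{zeta} is known (\cite{morin}, Theorem 1.6), so $Y$ has all the properties listed at the start of the introduction.
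\end{example}

To finish, we note a consequence of Section \ref{bettisection} which does not mention anima. In \cite{morin}, Theorem 1.5, it is shown that for $X$ smooth and projective over $\mathcal{O}_K$, the second formula in \eqref{zeta} is equivalent to the Tamagawa number conjecture for the alternating sum of the motives $h^j(X_K)$. Besides (L) and (B), that theorem assumes the vanishing of certain Bloch-Kato Selmer groups. This last assumption can be dropped.

\begin{corollary}
Suppose $X$ is smooth and projective over $\mathcal{O}_K$ and satisfies {\rm(F)}; for example, suppose it satisfies {\rm(L)} and {\rm(B)}. Then $H^1_f(K;H^j(X_{\ol K};\Q_\ell))=0$ for all $j$ and $\ell$.
\end{corollary}
\begin{proof}
For $j=0$ this is the finiteness of class groups. Let $j>0$, set $M=H^j(X_{\ol K};\Q_\ell)$, and let $w$ be a finite place of $K$. By purity we have $H^0(K_w;M)=0$, using the crystalline comparison theorem and \cite{km} if $w\mid\ell$. For $w\mid\ell$ we also have $D_{dR}(M)=\on{Fil}^0D_{dR}(M)$. So the dimension formulas of \cite{bk} give $H^1_f(K_w;M)=0$ for every $w$, and $H^1_f(K;M)$ consists of the classes which are everywhere locally trivial. Since $M_j$ is induced from $M$, Shapiro's lemma bounds its dimension by $s_j$, which is zero by Lemma \ref{equality}.
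\end{proof}

\begin{thebibliography}{NSW08}

\bibitem[Ber00]{berkovich} V.~Berkovich. An analog of Tate's conjecture over local and finitely generated fields. \emph{Internat. Math. Res. Notices} (2000), no.~13, 665--680.

\bibitem[BK90]{bk} S.~Bloch and K.~Kato. $L$-functions and Tamagawa numbers of motives. In \emph{The Grothendieck Festschrift I}, Birkh\"auser, 1990, 333--400.

\bibitem[Cla26]{clausen} D.~Clausen. Weil-Moore anima. arXiv:2605.11950, 2026.

\bibitem[Cur65]{curtis} E.~Curtis. Some relations between homotopy and homology. \emph{Ann. of Math.} 82 (1965), 386--413.

\bibitem[Del80]{deligne} P.~Deligne. La conjecture de Weil I, II. \emph{Publ. Math. IH\'ES} 43 (1974), 273--307, and 52 (1980), 137--252.

\bibitem[dJ96]{dejong} A.~J. de~Jong. Smoothness, semi-stability and alterations. \emph{Publ. Math. IH\'ES} 83 (1996), 51--93.

\bibitem[Fal88]{faltings} G.~Faltings. $p$-adic Hodge theory. \emph{J. Amer. Math. Soc.} 1 (1988), 255--299.

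\bibitem[Fla08]{flach} M.~Flach. Cohomology of topological groups with applications to the Weil group. \emph{Compositio Math.} 144 (2008), 633--656.

\bibitem[FM12]{fm} M.~Flach and B.~Morin. On the Weil-\'etale topos of regular arithmetic schemes. \emph{Doc. Math.} 17 (2012), 313--399.

\bibitem[Fuj02]{fujiwara} K.~Fujiwara. A proof of the absolute purity conjecture (after Gabber). In \emph{Algebraic Geometry 2000, Azumino}, Adv. Stud. Pure Math. 36, 2002, 153--183.

\bibitem[Gab83]{gabber} O.~Gabber. Sur la torsion dans la cohomologie $l$-adique d'une vari\'et\'e. \emph{C. R. Acad. Sci. Paris} 297 (1983), 179--182.

\bibitem[Gei04]{geisser} T.~Geisser. Weil-\'etale cohomology over finite fields. \emph{Math. Ann.} 330 (2004), 665--692.

\bibitem[Jan89]{jannsen} U.~Jannsen. On the $\ell$-adic cohomology of varieties over number fields and its Galois cohomology. In \emph{Galois Groups over $\Q$}, MSRI Publ. 16, Springer, 1989, 315--360.

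\bibitem[KM74]{km} N.~Katz and W.~Messing. Some consequences of the Riemann hypothesis for varieties over finite fields. \emph{Invent. Math.} 23 (1974), 73--77.

\bibitem[KS86]{katosaito} K.~Kato and S.~Saito. Global class field theory of arithmetic schemes. \emph{Contemp. Math.} 55 (1986), 255--331.

\bibitem[Lic05]{lichtenbaumff} S.~Lichtenbaum. The Weil-\'etale topology on schemes over finite fields. \emph{Compositio Math.} 141 (2005), 689--702.

\bibitem[Lic09]{lichtenbaum} S.~Lichtenbaum. The Weil-\'etale topology for number rings. \emph{Ann. of Math.} 170 (2009), 657--683.

\bibitem[Mor14]{morin} B.~Morin. Zeta functions of regular arithmetic schemes at $s=0$. \emph{Duke Math. J.} 163 (2014), 1263--1336. Numbering as in arXiv:1103.6061.

\bibitem[NSW08]{nsw} J.~Neukirch, A.~Schmidt and K.~Wingberg. \emph{Cohomology of Number Fields}. Second edition, Springer, 2008.

\bibitem[Qui69]{quillen} D.~Quillen. Rational homotopy theory. \emph{Ann. of Math.} 90 (1969), 205--295.

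\bibitem[RZ82]{rz} M.~Rapoport and T.~Zink. \"Uber die lokale Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher Charakteristik. \emph{Invent. Math.} 68 (1982), 21--101.

\bibitem[Sul74]{sullivan} D.~Sullivan. Genetics of homotopy theory and the Adams conjecture. \emph{Ann. of Math.} 100 (1974), 1--79.

\end{thebibliography}

\end{document}
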